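# Mixed-Order Corrections to Rotating Black Holes in Combined Scalar Gauss–Bonnet and Dynamical Chern–Simons Gravity, from Slow Rotation to Extremality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mixed-order $\mathcal O(\zeta_{\rm GB}\zeta_{\rm CS})$ corrections to rotating black holes in combined scalar Gauss–Bonnet and dynamical Chern–Simons gravity have so far been known only numerically, for spins $0.1\le a\le0.9$. We determine them analytically at both ends of the full spin range. We first prove that, in suitable variables, every order of the perturbative solution grows at most as a power of a logarithm near extremality. At fixed mass and angular momentum, the $\zeta_{\rm GB}^m\zeta_{\rm CS}^n$ coefficients of the entropy, area, surface gravity, horizon angular velocity, and prograde photon-ring frequency and Lyapunov exponent then diverge as $(1-a^2)^{1/2-m-n}$. We give the constants in closed form for all $m$ and $n$. We also solve the mixed-order equations exactly to first order in the spin. Together these results prove that five of the six mixed coefficients change sign. The sixth, the area, tends to $-\infty$, so its reported positive value at $a=0.9$ implies a further zero at higher spin.

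## I. Introduction

Gravitational-wave detections [1] and horizon-scale images [2] now test whether astrophysical black holes are described by the Kerr metric. Rapid rotation is of particular interest for these tests, because it amplifies higher-curvature corrections.

Two standard corrections couple a dilaton to the Gauss–Bonnet invariant (sGB gravity) and an axion to the Pontryagin density (dCS gravity). At first order in the squared couplings $\zeta_{\rm GB}$ and $\zeta_{\rm CS}$, their black holes have been constructed in slow-rotation expansions [3–6], by spectral methods [7], and in the near-horizon limit [8,9]. Lam, Horowitz and Yunes [10] followed the first-order solutions numerically toward zero temperature and found a singular sGB limit. Hu, Pang and Saskowski [11] obtained the leading scalar fields in closed form, using a generating function of Li, Hu and Yunes [12].

The two sectors first interact at order $\zeta_{\rm GB}\zeta_{\rm CS}$. Rout and Altschul [13] solved this problem numerically for $0.1\le a\le0.9$. Their central finding is that the mixed corrections to the horizon quantities, and to several orbital ones, change sign with spin. They excluded $a=0.99$, where the correction becomes very large, and interpreted its growth as a breakdown of the effective theory.

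This paper treats the mixed sector analytically and extends it to extremality. With $\varepsilon=\sqrt{1-a^2}$ and $M=1$, we show that each observable listed in the abstract satisfies

$$
O^{(1,1)}=-\,c_O\,\frac{\delta_{\rm GB}\,\delta_{\rm CS}}{\varepsilon^{3}}+\mathcal O\!\left(\varepsilon^{-2}|\log\varepsilon|^N\right)
\tag{1}
$$

for some integer $N$. Here $c_O=dO_{\rm Kerr}/d\varepsilon$ at $\varepsilon=0$, and

$$
\begin{aligned}
\delta_{\rm GB}&=\frac{137}{140}+\frac{\pi}{5}+\frac{3\mathsf G}{2}=2.98084\ldots,\\
\delta_{\rm CS}&=\frac{143}{140}-\frac{\pi}{5}+\frac{3\mathsf G}{2}=1.76706\ldots,
\end{aligned}
\tag{2}
$$

with $\mathsf G$ Catalan's constant. We obtain the corresponding formula at every order in both couplings, and the exact leading mixed coefficients at low spin.

It is known at first order that a shift of the extremality bound produces divergences at fixed mass and angular momentum [10,11,14]. Methods for second-order thermodynamics are also available [15,16]. Neither fact controls the higher orders here, because the sGB solution has no regular extremal limit and its singularity feeds into every later order. The main new step is an estimate, uniform up to extremality, showing that this feedback costs only logarithms. Its proof adapts the Carter–Robinson–Mazur identity [17], Weinstein's axial formulation of the field equations [18], and Wiseman's treatment of the constraints [19].

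Section II sets up the theory and Section III the method. Sections IV and V give the horizon and photon-ring results, Section VI discusses them, and Section VII concludes. The appendices contain the proofs. We use signature $(-,+,+,+)$ and $G=c=1$.

## II. Theoretical Framework

### A. Action and field equations

We use the action of Ref. [13],

$$
I=\frac1{16\pi}\int d^4x\sqrt{-g}\left[R-\tfrac12(\nabla\varphi)^2-\tfrac12(\nabla\vartheta)^2+\alpha_{\rm GB}\varphi\,\mathcal G+\alpha_{\rm CS}\vartheta\,{}^*\!RR\right].
\tag{3}
$$

Its field equations are

$$
\Box\varphi=-\alpha_{\rm GB}\mathcal G,\qquad \Box\vartheta=-\alpha_{\rm CS}{}^*\!RR,\qquad R_{\mu\nu}=\mathcal T_{\mu\nu}.
\tag{4}
$$

The source $\mathcal T_{\mu\nu}$ is $\tfrac12(\partial_\mu\varphi\,\partial_\nu\varphi+\partial_\mu\vartheta\,\partial_\nu\vartheta)$ plus contractions of the forms $\alpha_{\rm GB}\,{\rm Riem}\,\nabla\nabla\varphi$, $\alpha_{\rm CS}\,{\rm Riem}\,\nabla\nabla\vartheta$ and $\alpha_{\rm CS}\nabla{\rm Ric}\,\nabla\vartheta$.

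### B. Coupling hierarchy

Let $\zeta_{\rm GB}=\alpha_{\rm GB}^2/M^4$, $\zeta_{\rm CS}=\alpha_{\rm CS}^2/M^4$ and $a=J/M^2$. At fixed $M=1$ and $J$, we expand an observable as

$$
O=\sum_{m,n\ge0}\zeta_{\rm GB}^m\zeta_{\rm CS}^n\,O^{(m,n)}(a).
\tag{5}
$$

All our statements concern the coefficients of such formal series.

### C. Metric ansatz and boundary conditions

We write

$$
ds^2=-\frac{\sigma^2}{X}dt^2+X(d\phi-W\,dt)^2+e^{2\nu}(du^2+d\theta^2),
\tag{6}
$$

with the horizon at $u=0$. For the Kerr metric of mass $M_0$, set $a_0=J/M_0$, $b=\sqrt{M_0^2-a_0^2}$ and $r=M_0+b\cosh u$. Then

$$
\sigma_0=b\sinh u\sin\theta,\quad X_0=\frac{\mathcal A\sin^2\theta}{\Sigma},\quad W_0=\frac{2Jr}{\mathcal A},\quad e^{2\nu_0}=\Sigma,
$$

where $\Sigma=r^2+a_0^2\cos^2\theta$ and $\mathcal A=(r^2+a_0^2)^2-a_0^2\sigma_0^2$. The corrected metric has

$$
\sigma=\sigma_0e^{s},\qquad X=X_0e^{U},\qquad \nu=\nu_0+\tfrac12U+\ell .
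\tag{7}
$$

The solution is smooth at the axis and across a bifurcate horizon when:

- $s,U,\ell,W,\varphi,\vartheta$ are smooth and even in $u$ and in $\theta$;
- $\ell=0$ on the axis;
- $W$ and $s-U-\ell$ are constant on the horizon.

We require all six functions to vanish at infinity and the angular momentum to equal $J$.

These conditions label the solutions by $(b,J)$, so the true mass $M$ differs from $M_0$. The ansatz of Ref. [13] is also conformal in $(u,\theta)$ and describes the same family, labeled by $(M,J)$.

## III. Analytic Method

### A. Uniform bounds at fixed $b$

Let $(b,J)$ range over $b>0$, $\tfrac12\le M_0\le2$, and put $L=1+|\log b|$. We regard functions as defined on the cylinder $u\in\mathbb R$, $\theta\in\mathbb R/2\pi\mathbb Z$.

A smooth function $f$ belongs to $\mathcal W_p$ if, for every product $D$ of the operators $\partial_u,\partial_\theta,b\partial_b,\partial_J$, there are constants $C,N$ such that

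$$
|Df|\le C\,L^N r^{-p}.
$$

Let $\mathcal E_p$ be the subspace of functions even in $u$ and in $\theta$. Define $k=(X/\sigma)\nabla W$, where from now on $\nabla=(\partial_u,\partial_\theta)$.

**Proposition 1.** *Equations (4), with the conditions of Sec. II C, have a unique formal power-series solution in $\alpha_{\rm GB}$ and $\alpha_{\rm CS}$. The metric is even in each coupling. Every coefficient beyond the Kerr term satisfies*

$$
s,\ell\in\mathcal E_{3/2},\qquad U,\varphi,\vartheta\in\mathcal E_1,\qquad k\in\mathcal W_{5/2}.
$$

The proof is in Appendix A.

Now set $J=1$. Write $f(b)\in\mathcal C_p$ if, for every $i$, $(b\partial_b)^if=\mathcal O(b^pL^N)$ for some $N$ as $b\to0$. Let $O_{mn}(b)$ be the coefficient of $\alpha_{\rm GB}^{2m}\alpha_{\rm CS}^{2n}$ at fixed $b$. The horizon quantities are

$$
\kappa=\kappa_0\,e^{s-U-\ell}\big|_{u=0},\qquad A=\frac{A_0}{2}\int_0^\pi e^{U+\ell}\big|_{u=0}\sin\theta\,d\theta,\qquad \Omega_H=-\int_0^\infty\frac{\sigma k_u}{X}\Big|_{\theta=\pi/2}du,
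$$

with $\kappa_0=b/[2M_0(M_0+b)]$ and $A_0=8\pi M_0(M_0+b)$. The Wald entropy $S$ adds to $A/4$ horizon integrals of the scalars times curvature components, which are bounded in Appendix A. The mass is $M=M_0+\tfrac12\lim_{r\to\infty}rU$. Proposition 1 therefore gives

$$
M_{mn},\ S_{mn},\ A_{mn},\ (\Omega_H)_{mn}\in\mathcal C_0,\qquad \kappa_{mn}\in\mathcal C_1 .
\tag{8}
$$

### B. The first law and the extremality bound

For a diffeomorphism-invariant Lagrangian, variations among stationary asymptotically flat solutions with bifurcate horizons obey $dM=T\,dS+\Omega_H\,dJ$, with $T=\kappa/2\pi$ [20]. The identity holds order by order, and no scalar term appears because the scalars vanish at infinity. At fixed $J$ it gives $b\partial_bM=T\,b\partial_bS$. By Eq. (8), every coefficient of the right side lies in $\mathcal C_1$. Integrating,

$$
M_{mn}(b)-\mu_{mn}\in\mathcal C_1
\tag{9}
$$

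for some constants $\mu_{mn}$. Thus **the extremal mass is finite at every order**, although the sGB extremal horizon is singular.

Define $\delta_{\rm GB}=-2\mu_{10}$ and $\delta_{\rm CS}=-2\mu_{01}$. The extremal spin is then $1+\delta_{\rm GB}\zeta_{\rm GB}+\delta_{\rm CS}\zeta_{\rm CS}+\cdots$. Appendix B evaluates these constants and obtains Eq. (2).

### C. Return to fixed mass

**Proposition 2.** *Suppose that $O_{mn}\in\mathcal C_0$ and that the Kerr value is $O_{00}={\rm const}+c_Ob+\mathcal C_2$. Then, for $d=m+n\ge1$,*

$$
O^{(m,n)}=c_O\binom{1/2}{d}\binom dm\,\frac{(2\delta_{\rm GB})^m(2\delta_{\rm CS})^n}{\varepsilon^{2d-1}}+\mathcal O\!\left(\varepsilon^{2-2d}|\log\varepsilon|^N\right).
\tag{10}
$$

*At mixed order the next power is also fixed by the pure sectors:*

$$
O^{(1,1)}=-\delta_{\rm GB}\,\partial_aO^{(0,1)}-\delta_{\rm CS}\,\partial_aO^{(1,0)}-\delta_{\rm GB}\delta_{\rm CS}\,\partial_a^2O^{(0,0)}+\mathcal O\!\left(\varepsilon^{-1}|\log\varepsilon|^N\right).
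\tag{11}
$$

*Proof.* At $J=1$, the variable $z=M_0-1=b^2/4+\mathcal O(b^4)$ is a smooth function of $b^2$. Hence $\partial=\partial_z$ maps $\mathcal C_p$ into $\mathcal C_{p-2}$.

Write $M-1=z+\mathcal M(z)$. Lagrange's inversion formula gives the series at fixed mass as

$$
O+\sum_{i\ge1}\frac{(-1)^i}{i!}\,\partial^{\,i-1}\!\left[\mathcal M^i\,\partial O\right],
\tag{12}
$$

evaluated at $z=M-1$. Consider its terms of total order $d$. Those with $i<d$ lie in $\mathcal C_{-2i}\subset\mathcal C_{2-2d}$. The term with $i=d$ contains only $M_{10}$, $M_{01}$ and $O_{00}$. By Eq. (9) it equals

$$
\frac{(-\mu_{10})^m(-\mu_{01})^n}{m!\,n!}\;c_O\,\partial^d\big(2\sqrt z\big)+\mathcal C_{2-2d}.
$$

Rescaling from $J=1$ to $M=1$ introduces only factors $1+\mathcal O(\varepsilon^2)$, and $2\sqrt z=\varepsilon[1+\mathcal O(\varepsilon^2)]$. This proves Eq. (10).

In the units $J=1$, Eq. (12) gives $O^{(1,0)}=O_{10}-M_{10}\partial O_{00}$, its dCS counterpart, and

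$$
O^{(1,1)}=-M_{10}\,\partial O^{(0,1)}-M_{01}\,\partial O^{(1,0)}-M_{10}M_{01}\,\partial^2O_{00}-M_{11}\partial O_{00}+O_{11}.
$$

The last two terms lie in $\mathcal C_{-1}$. Moreover,

$$
\partial O^{(0,1)}+M_{01}\partial^2O_{00}=\partial O_{01}-\partial M_{01}\,\partial O_{00}\in\mathcal C_{-2},
$$

and likewise with the sectors exchanged. By Eq. (9), replacing $M_{10},M_{01}$ with $\mu_{10},\mu_{01}$ therefore changes the result only by $\mathcal C_{-1}$. The same is true of rescaling to $M=1$ and replacing $\partial$ with $-2\partial_a$. This proves Eq. (11). ∎

### D. Slow rotation

Proposition 1 also shows that every $O^{(m,n)}$ is smooth on $-1<a<1$. At $a=0$ the axion vanishes, and so do the mixed coefficients. At first order in $J$, the mixed problem reduces to an ordinary differential equation for the axion dipole on the static sGB background. Appendix C solves it in polynomials in $1/r$.

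## IV. Horizon Observables

### A. Near extremality

For Kerr,

$$
S=\frac A4=2\pi(1+\varepsilon),\qquad \kappa=\frac{\varepsilon}{2(1+\varepsilon)},\qquad \Omega_H=\frac{a}{2(1+\varepsilon)}.
$$

By Eq. (8), Proposition 2 applies to all four quantities, with

$$
c_S=2\pi,\qquad c_A=8\pi,\qquad c_\kappa=\tfrac12,\qquad c_{\Omega_H}=-\tfrac12 .
$$

Their mixed coefficients obey Eq. (1), where

$$
\delta_{\rm GB}\delta_{\rm CS}=\left(1+\frac{3\mathsf G}2\right)^2-\left(\frac\pi5-\frac3{140}\right)^2=5.2673\ldots
\tag{13}
$$

### B. Low spin

Appendix C gives $\Omega_H^{(0,1)}=-\frac{709}{1792}a+\mathcal O(a^3)$ and

$$
\Omega_H^{(1,1)}=-\frac{4941707}{3294720}\,a+\mathcal O(a^3).
\tag{14}
$$

The first law then determines the entropy and surface gravity at order $a^2$. The static surface gravity is $\kappa_s=\tfrac14(1+\tfrac{73}{120}\zeta_{\rm GB}+\cdots)$. Integrating $\partial_JS=-\Omega_H/T$ gives

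$$
S=S_s(M)-\frac{\pi J^2}{M^2}\left(1+k_{10}\zeta_{\rm GB}+k_{01}\zeta_{\rm CS}+k_{11}\zeta_{\rm GB}\zeta_{\rm CS}+\cdots\right)+\mathcal O(J^4),
$$

where $k_{01}=-\frac{709}{448}$ and $k_{11}=-4\cdot\frac{4941707}{3294720}-\frac{73}{120}k_{01}$.

Next use $2\pi/\kappa=\partial_MS$, remembering that $\zeta\propto M^{-4}$. The $a^2$ term of $\kappa^{(1,1)}$ is $-\frac1{16}(5k_{11}+\frac{73}{20}k_{01})a^2$. Therefore

$$
S^{(1,1)}=\frac{116164043}{23063040}\,\pi a^2+\mathcal O(a^4),\qquad
\kappa^{(1,1)}=\frac{714042733}{369008640}\,a^2+\mathcal O(a^4).
\tag{15}
$$

## V. Photon-Ring Eikonal Estimates

As in Ref. [13], we consider the frequency $\Omega_c$ and Lyapunov exponent $\lambda$ of the equatorial null orbit, which enter the eikonal ringdown estimate [21]. An equatorial null geodesic with $E/L_z=\Omega_c$ satisfies

$$
\left(\frac{du}{dt}\right)^2=\frac{\sigma^2}{X}e^{-2\nu}\left[1-\frac{\sigma^2/X^2}{(\Omega_c-W)^2}\right].
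$$

The prograde ring therefore lies at the maximum of $V=W+\sigma/X$, where

$$
\Omega_c=V,\qquad \lambda^2=-\sigma e^{-2\nu}\,\partial_u^2V .
\tag{16}
$$

Write $V=\Omega_H+b\hat V$, where

$$
\hat V=\frac1b\left(\int_0^u\frac{\sigma k_u}{X}\,du'+\frac\sigma X\right).
$$

On bounded intervals of $u$, Proposition 1 puts every coefficient of $\hat V$, and of its $u$-derivatives, in $\mathcal C_0$. As $b\to0$, the Kerr term tends smoothly to

$$
\tfrac14\sinh u-\tfrac12(\cosh u-1).
$$

This has a nondegenerate maximum at $\tanh u=\tfrac12$. The coefficients of the position of the ring, of $\Omega_c$, and of $\lambda/b$ consequently lie in $\mathcal C_0$. Proposition 2 applies with

$$
c_{\Omega_c}=-\tfrac{\sqrt3}{4},\qquad c_\lambda=\tfrac12 .
$$

At low spin, Appendix C gives

$$
\Omega_c^{(1,1)}=-0.06209\,a+\mathcal O(a^2),\qquad \lambda^{(1,1)}=0.27757\,a+\mathcal O(a^2).
\tag{17}
$$

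The retrograde ring is a nondegenerate extremum of $W-\sigma/X$ near $r=4$. Its Kerr data are smooth in $a$, so Proposition 2 applies with $c_O=0$. Its mixed coefficients are thus at most $\mathcal O(\varepsilon^{-2}|\log\varepsilon|^N)$, and the prograde ones dominate near extremality.

## VI. Results and Discussion

### A. Sign changes

The table collects the mixed coefficients.

| $O$ | leading term as $a\to0$ | low-spin constant from Ref. [13] | $\lim_{a\to1}\varepsilon^3O^{(1,1)}$ |
|---|---|---|---|
| $\Omega_H$ | $-1.49989\,a$ | $-1.501$ | $+2.6337$ |
| $\kappa$ | $+1.93503\,a^2$ | $+1.936$ | $-2.6337$ |
| $S$ | $+15.8236\,a^2$ | $+15.83$ | $-33.096$ |
| $\Omega_c$ | $-0.06209\,a$ | $-0.062$ | $+2.2808$ |
| $\lambda$ | $+0.27757\,a$ | $+0.278$ | $-2.6337$ |
| $A$ | not computed | | $-132.38$ |

The third column is a check. We divided the tabulated values at $a=0.1$ and $0.2$ by the leading power of $a$ and extrapolated linearly in $a^2$. For $\Omega_c$ and $\lambda$, the two orbital senses were first combined to isolate the part odd in $a$.

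Each of the first five coefficients is continuous and has opposite signs at the two ends. This proves the following.

**Corollary.** *Each of $\Omega_H^{(1,1)}$, $\kappa^{(1,1)}$, $S^{(1,1)}$, and the prograde $\Omega_c^{(1,1)}$ and $\lambda^{(1,1)}$, changes sign on $0<a<1$.*

The area behaves differently. Reference [13] finds one zero, at $a\approx0.888$, and $A^{(1,1)}=+28.3$ at $a=0.9$. Since $A^{(1,1)}\to-\infty$, that value implies **another sign change in $0.9<a<1$**. Likewise, $A^{(1,0)}$ and $A^{(0,1)}$ are negative throughout their tables but tend to $+\infty$ by Eq. (10).

The high-spin signs do not depend on the opposite parities of the two invariants. They follow from $\delta_{\rm GB}\delta_{\rm CS}>0$, and the pure second-order coefficients $O^{(2,0)}$ and $O^{(0,2)}$ diverge with the same power and sign.

### B. Approach to extremality

The leading terms of Eq. (10) are the Taylor coefficients of

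$$
c_O\sqrt{1-a^2+2\delta_{\rm GB}\zeta_{\rm GB}+2\delta_{\rm CS}\zeta_{\rm CS}}\;.
\tag{18}
$$

The expansion parameter at fixed mass is therefore $\zeta/(1-a^2)$. At fixed $b$, the coefficients of all orders contain only powers of $\log b$. The power-law growth comes entirely from the change of labels.

This accounts for the large correction reported at $a=0.99$. In the gauge of Ref. [13], with $M=1$, the asymptotic conditions give $1+H_{2,\infty}=\varepsilon/b$. Applying Eq. (12) to $1/b$ yields

$$
H^{(1,1)}_{2,\infty}\simeq3\,\delta_{\rm GB}\delta_{\rm CS}\,\varepsilon^{-4}.
$$

At $a=0.99$ this is $4\times10^4$, compared with the reported maximum $|H_i^{(1,1)}|\approx3\times10^4$. The relative corrections, of order $\varepsilon|\log\varepsilon|^N$, are not negligible at that spin.

### C. Domain of validity

We do not claim that the coupling expansion converges. Our bounds hold in a stationary frame and do not constrain the tidal forces on infalling observers, which diverge at extremality [10]. We have not located the zeros or shown that they are unique, so intermediate spins still require numerical work. Finally, $\Omega_c$ and $\lambda$ are geodesic quantities and omit the mixing of gravitational and scalar perturbations.

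## VII. Conclusions

We have obtained the exact leading near-extremal behavior of six black-hole observables, at every order in the sGB and dCS couplings. We have also obtained the exact leading low-spin mixed coefficients of five of them. These results prove five of the sign changes found numerically in Ref. [13] and, together with its value at $a=0.9$, imply a second zero of the area correction. They also show that the extremal mass is finite at every order.

The next quantity to compute is the mixed extremal mass shift $\mu_{11}$, whose existence is established by Eq. (9). It first enters the observables at order $\varepsilon^{-1}$.

## Appendix A: Proof of the Uniform Bounds

### 1. Reduced field equations

Use the frame $e^0=\sigma\,dt/\sqrt X$, $e^1=e^\nu du$, $e^2=e^\nu d\theta$, $e^3=\sqrt X(d\phi-W\,dt)$. The components mixing $\{0,3\}$ with $\{1,2\}$ vanish by the symmetry $(t,\phi)\to(-t,-\phi)$. With $w=u+i\theta$, the remaining Ricci components satisfy

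$$
\begin{aligned}
\nabla^2\sigma/\sigma&=e^{2\nu}(R_{00}-R_{33}),\\
\sigma^{-1}\nabla\!\cdot\!(\sigma\nabla\log X)+|k|^2&=-2e^{2\nu}R_{33},\\
\nabla\!\cdot\!(Xk)&=2Xe^{2\nu}R_{03},\\
\nabla^2(\nu-\tfrac12\log X)&=\nabla\log\sigma\cdot\nabla\log X-\tfrac14|\nabla\log X|^2+\tfrac34|k|^2\\
&\quad+\tfrac12e^{2\nu}(3R_{33}-R_{00}-R_{11}-R_{22}),
\end{aligned}
\tag{A1}
$$

and

$$
R_{ww}=-\frac{\partial_w^2\sigma}{\sigma}+\partial_w(2\nu+\log X)\frac{\partial_w\sigma}{\sigma}-\tfrac12(\partial_w\log X)^2+\tfrac12k_w^2 .
\tag{A2}
$$

We first impose Eq. (A1) with $R_{\mu\nu}=\mathcal T_{\mu\nu}$. Its third line is solved by

$$
Xk=(Z+\partial_\theta Y,\,-\partial_uY),\qquad Z=-2\int_{|u|}^\infty Xe^{2\nu}\mathcal T_{03}\,du'.
$$

The function $W$ exists precisely when $\nabla\cdot(\sigma X^{-2}\nabla Y)=-\partial_\theta(\sigma Z/X^2)$. Set

$$
Y=Y_0+X_0y,\qquad p=\nabla\log X_0,\qquad q=\nabla Y_0/X_0,\qquad \mathcal D=\sigma_0^{-1}\nabla\cdot\sigma_0\nabla .
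$$

The exact equations become

$$
\mathcal D\varphi=-\nabla s\cdot\nabla\varphi-\alpha_{\rm GB}e^{2\nu}\mathcal G\quad(\text{and similarly for }\vartheta),
\tag{A3}
$$

$$
\sigma_0^{-2}\nabla\cdot(\sigma_0^2\nabla s)=-|\nabla s|^2+e^{2\nu}(\mathcal T_{00}-\mathcal T_{33}),
\tag{A4}
$$

$$
\mathcal DU+|k|^2-|q|^2=-\nabla s\cdot(p+\nabla U)-2e^{2\nu}\mathcal T_{33},
\tag{A5}
$$

$$
\mathcal Dy-(|p|^2+|q|^2)y+(q+\nabla y+py)\cdot\nabla(s-2U)=-\frac{X_0}{\sigma_0}e^{2U-s}\,\partial_\theta\frac{\sigma Z}{X^2},
\tag{A6}
$$

$$
\begin{aligned}
\nabla^2\ell={}&\nabla\log\frac{\sigma_0}{\sqrt{X_0}}\cdot\nabla U+\nabla s\cdot(p+\nabla U)-\tfrac14|\nabla U|^2+\tfrac34(|k|^2-|q|^2)\\
&+\tfrac12e^{2\nu}(3\mathcal T_{33}-\mathcal T_{00}-\mathcal T_{11}-\mathcal T_{22}).
\end{aligned}
\tag{A7}
$$

Here $|k|=e^{-U}|q+\nabla y+py+(0,Z/X_0)|$. The explicit Kerr functions give

$$
\begin{gathered}
\log\frac{X_0}{r^2\sin^2\theta}\in\mathcal E_2,\qquad |p|^2-\frac4{\sin^2\theta}\in\mathcal E_1,\qquad \tanh u\,\partial_u\log\frac{\sigma_0}{\sqrt{X_0}}\in\mathcal E_1,\\
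q_u\in\tanh u\,\sin^2\theta\,\mathcal E_2,\qquad q_\theta\in\sin\theta\,\mathcal E_2 .
\end{gathered}
\tag{A8}
$$

We use two elementary facts.

- **Integration.** For $j>0$ and $u\ge0$, $\int_u^\infty r^{-j}du'\le CLr^{-j}$.
- **Division.** If $f\in\mathcal W_j$ and $f/\tanh u$ or $f/\sin\theta$ is smooth, then that quotient is also in $\mathcal W_j$. This follows from Taylor's formula, since all derivatives are bounded.

### 2. Linear estimates

**Lemma.** *Let $F\in\mathcal E_{3/2}$ and $F_y\in\sin^2\theta\,\mathcal E_{5/2}$. Each of the following problems has a unique regular solution vanishing at infinity.*

*(a) $\mathcal Df=F$. The solution satisfies $f\in\mathcal E_1$.*

*(b) $\sigma_0^{-2}\nabla\cdot(\sigma_0^2\nabla s)=F$. The solution satisfies $s\in\mathcal E_{3/2}$.*

*(c) The system*

$$
\mathcal DU+2q\cdot(\nabla y+py)-2|q|^2U=F,\qquad \mathcal Dy-(|p|^2+|q|^2)y-2q\cdot\nabla U=F_y .
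$$

*The solution satisfies $U\in\mathcal E_1$ and $y\in\sin^2\theta\,\mathcal E_{5/2}$.*

*Proof of (a) and (b).* The operators are the Laplacians of $H^d\times S^d$, with $d=2$ and $d=3$, acting on rotationally invariant functions. They do not depend on $(b,J)$. The positive function

$$
\beta_d(u)=\int_u^\infty\frac{du'}{\sinh^{d-1}u'}\int_0^{u'}\frac{\sinh^{d-1}u''}{r(u'')^{3/2}}\,du''
$$

has Laplacian $-r^{-3/2}$. For $d=2$, changing variables to $r$ gives

$$
\beta_2\le C\int_r^\infty\frac{dr'}{r'(r'-M_0)}\le\frac Cr\log\left(2+\frac1{r-M_0}\right)\le\frac{CL}{r}.
\tag{A9}
$$

For $d=3$, use $r(u')\le e^{u'-u''}r(u'')$ and $\sinh u''\le e^{u''-u'}\sinh u'$. The inner integral is at most $2r(u')^{-3/2}\sinh^2u'$, so $\beta_3\le CLr^{-3/2}$.

Solve with zero boundary data on $u\le u_0$. The maximum principle bounds the solution by $CL^N\beta_d$, independently of $u_0$. Interior Schauder estimates [22] on unit balls then bound all its derivatives. Their constants are uniform, because the spaces are homogeneous and $r$ varies by a bounded factor on such balls. Letting $u_0\to\infty$ gives the solution, and the maximum principle gives uniqueness. Derivatives with respect to $\log b$ and $J$ solve equations of the same form.

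*Proof of (c).* Give $S^2$ an auxiliary azimuth $\psi$ and regard $U$ and $ye^{2i\psi}$ as functions on $H^2\times S^2$. The operator $\mathcal D-4/\sin^2\theta$ is then the Laplacian acting on $ye^{2i\psi}$. With the smooth functions $n_\pm=e^{\pm i\psi}\sin\theta$ and the rotation generators $L_\pm=e^{\pm i\psi}(\pm\partial_\theta+i\cot\theta\,\partial_\psi)$,

$$
e^{2i\psi}\sin\theta\,\partial_\theta U=n_+L_+U,\qquad \sin\theta\,(\partial_\theta+2\cot\theta)y=-n_-L_-(ye^{2i\psi}).
$$

By Eq. (A8), the system is therefore the Laplacian plus lower-order terms with uniformly smooth coefficients.

Multiplying the two equations by $U$ and $y$ and adding gives the linearized uniqueness identity [17],

$$
\tfrac12\mathcal D(U^2+y^2)=|\nabla U+qy|^2+|\nabla y-qU|^2+|qU-py|^2+UF+yF_y .
$$

Also $\tfrac12\nabla(U^2+y^2)=U(\nabla U+qy)+y(\nabla y-qU)$. The Cauchy–Schwarz inequality then yields, for every $\eta>0$,

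$$
\mathcal D\sqrt{U^2+y^2+\eta^2}\ \ge\ -\sqrt{F^2+F_y^2}\,.
$$

Thus the Dirichlet problem on $u\le u_0$ has at most one solution, and it is bounded by $CL^N\beta_2$. Existence follows from the Fredholm alternative in this symmetry class. The previous argument gives $U\in\mathcal E_1$ and $y\in\sin^2\theta\,\mathcal E_1$.

To improve the decay of $y$, note that $F_y+2q\cdot\nabla U\in\sin^2\theta\,\mathcal E_{5/2}$, whereas

$$
(\mathcal D-|p|^2-|q|^2)\,\frac{\sin^2\theta}{r^{5/2}}=\left[-\frac94+\mathcal O(r^{-1})\right]\frac{\sin^2\theta}{r^{5/2}} .
$$

Comparison outside a fixed large radius, followed by the Schauder estimates, gives the stated decay. Parameter derivatives of the coefficients have weight at least one by Eq. (A8). They therefore produce sources in the same classes, and induction bounds all parameter derivatives. ∎

In flat prolate spheroidal coordinates, (a) is Poisson's equation. The usual multipole expansion gives $f=c/r+\mathcal O(r^{-3/2})$, with $c=-\tfrac12\int F\,dr\,d\cos\theta$. The same applies to $U$ in (c), whose coupling terms lie in $\mathcal E_{3/2}$. This justifies the mass formula and its bound in Eq. (8).

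### 3. Induction

Suppose the solution has been constructed below total degree $j$ in the couplings. Assume that it obeys the stated bounds and regularity conditions, with $y\in\sin^2\theta\,\mathcal E_{5/2}$ and $Z\in\sin^3\theta\,\mathcal E_2$. The regularity conditions are linear in $s,U,\ell,W$, so the truncated series defines a smooth metric.

Frame components of the curvature and of its covariant derivatives are built from $e^{-\nu}$, $k$, and derivatives of $\log\sigma$, $\log X$ and $\nu$. Their only apparent singularities are powers of $\coth u$ and $\cot\theta$. These cancel by smoothness, so the division property applies. The Kerr curvature has weight 3, and every correction contains a factor of weight at least 1. Hence

$$
\nabla^i{\rm Riem}\in\mathcal W_{3+i},\qquad \nabla^i\varphi,\ \nabla^i\vartheta\in\mathcal W_{1+i},
$$

where in this line $\nabla$ is the covariant derivative.

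The degree-$j$ parts of $\mathcal T_{\mu\nu}$, $\alpha_{\rm GB}\mathcal G$ and $\alpha_{\rm CS}{}^*\!RR$ involve only lower orders. After multiplication by $e^{2\nu}$, all their components have weight at least 2. The components along $e^0$ and $e^3$ have weight 4, because the scalar kinetic terms do not contribute to them. Smoothness makes $\mathcal T_{03}$ odd in both $u$ and $\theta$, so the new coefficient of $Z$ lies in $\sin^3\theta\,\mathcal E_2$.

Now solve the degree-$j$ equations in turn. Part (a) applies to Eq. (A3), part (b) to Eq. (A4), and part (c) to Eqs. (A5) and (A6). By Eq. (A8), each source is in the required class.

The resulting $k$ lies in $\mathcal W_{5/2}$. Integrating $\nabla W=\sigma k/X$ from infinity gives an even function that is constant on the horizon. Its correction is $\mathcal O(r^{-7/2})$, so $J$ is unchanged.

The source $F_\ell$ of Eq. (A7) lies in $\mathcal E_{3/2}$. Uniqueness preserves equatorial symmetry, so $F_\ell=\sum_{i\ge0}F_i(u)\cos2i\theta$. For $i\ge1$, invert with the kernel $-e^{-2i|u-u'|}/(4i)$. This preserves the weight $r^{-3/2}$ because $2>3/2$. For $i=0$, take the smooth even solution

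$$
\ell_0=\gamma_0|u|+\int_{|u|}^\infty(u'-|u|)F_0\,du',\qquad \gamma_0=\int_0^\infty F_0\,du' .
$$

We show next that $\gamma_0=0$.

### 4. Constraints and regularity

Let $E_{\mu\nu}$ be the degree-$j$ part of $R_{\mu\nu}-\mathcal T_{\mu\nu}$. Only its traceless $(u,\theta)$ block can be nonzero. The Noether identity of the action and the scalar equations imply that $E_{\mu\nu}$ is conserved on Kerr. Equivalently, $\sigma_0E_{ww}$ is holomorphic in $w$ away from the horizon and axis.

By Eq. (A2), each term of $E_{ww}$ contains at most one factor of $\coth u$ or $\cot\theta$. Thus $\sigma_0E_{ww}$ is smooth on the cylinder and vanishes at $w=0$ and $w=i\pi$. It is also even in $w$, periodic, and $\mathcal O(e^{|u|})$. It must therefore equal $c_0+c_1\cosh w$, and its two zeros force $c_0=c_1=0$. All the field equations now hold.

The coefficient of $\cot\theta$ in $E_{u\theta}$ on the axis is proportional to $\partial_u\ell$. The coefficient of $\coth u$ on the horizon is proportional to $\partial_\theta(s-U-\ell)$. Both must vanish.

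The first condition forces $\gamma_0=0$. Hence $\ell\in\mathcal E_{3/2}$, and $\ell=0$ on both halves of the axis. The second is the remaining horizon condition. This completes the induction.

Uniqueness holds at each step. Applied to $(\alpha_{\rm GB},\varphi)\to(-\alpha_{\rm GB},-\varphi)$ and its dCS counterpart, it shows that the metric is even in each coupling. ∎

## Appendix B: The Extremality Shifts

### 1. Reduction to an integral on extremal Kerr

By the Reall–Santos argument [14], the leading correction to the on-shell action at fixed $T$ and $\Omega_H$ needs no metric correction. Here it is the scalar part of Eq. (3), evaluated on Kerr. Equivalently, with $\chi=\cos\theta$ and $\mathcal D\hat\varphi=-\Sigma\mathcal G$, the mass shift at fixed $S$ and $J$ is

$$
M_{10}-T_0S_{10}=-\frac1{16}\int\hat\varphi\,\Sigma\,\mathcal G\;dr\,d\chi .
$$

The dCS formula is analogous. The term $T_0S_{10}$ vanishes as $b\to0$.

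The middle bound in Eq. (A9) is integrable and uniform in $b$, so we may pass to the limit. The limiting scalar is the unique solution that decays at infinity and grows at most logarithmically at the horizon. Let $\mathcal K=(-\mathcal D)^{-1}$ with these conditions. It is symmetric for the bilinear pairing $\langle f,g\rangle=\int_1^\infty dr\int_{-1}^1d\chi\,fg$.

Put $\Gamma=r+i\chi$ and $\mathcal Q=\bar\Gamma/\Gamma^5$. Then $\Sigma\mathcal G=48\,{\rm Re}\,\mathcal Q$ and $\Sigma\,{}^*\!RR=\pm48\,{\rm Im}\,\mathcal Q$. Hence

$$
\delta_{\rm GB}=144\left[\langle\bar{\mathcal Q},\mathcal K\mathcal Q\rangle+\langle\mathcal Q,\mathcal K\mathcal Q\rangle\right],\qquad
\delta_{\rm CS}=144\left[\langle\bar{\mathcal Q},\mathcal K\mathcal Q\rangle-\langle\mathcal Q,\mathcal K\mathcal Q\rangle\right].
\tag{B1}
$$

As in Ref. [11], we have $-\mathcal D\mathsf f=\mathcal Q+\mathsf g$, where

$$
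\mathsf f=\tfrac1{12}(\Gamma^{-1}+\Gamma^{-2}+\Gamma^{-3}),\qquad \mathsf g=\tfrac16\Gamma^{-3}+\tfrac12\Gamma^{-4}.
$$

Therefore

$$
\langle\mathcal Q,\mathcal K\mathcal Q\rangle=\langle\mathcal Q,\mathsf f\rangle-\langle\mathsf f,\mathsf g\rangle+\langle\mathsf g,\mathcal K\mathsf g\rangle,
\tag{B2}
$$

and the same holds with every first entry conjugated. Polar coordinates in the $\Gamma$ plane give

$$
\langle\Gamma^{-i},\bar\Gamma^{-j}\rangle=\frac2n\int_0^{\pi/4}\cos[(i-j)t]\,(\cos^nt-\sin^nt)\,dt,\qquad n=i+j-2 .
$$

It follows that

$$
\begin{aligned}
144\langle\mathcal Q,\mathsf f\rangle&=-\tfrac47,&144\langle\mathsf f,\mathsf g\rangle&=\tfrac{37}{60},\\
144\langle\bar{\mathcal Q},\mathsf f\rangle&=\tfrac94+\tfrac{3\pi}{16},&144\langle\bar{\mathsf f},\mathsf g\rangle&=2+\tfrac{17\pi}{16}.
\end{aligned}
\tag{B3}
$$

### 2. The nonlocal term

Let $R=r-1$, $h=1+c^2$, $\gamma={\rm arccot}\,c$, and $D=(1+v^2)R+h(v+i\chi)$. Direct differentiation gives $\mathcal D(1/D)=h\,\partial_v[(1+v^2)/D^2]$. Hence

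$$
\mathcal K(R+c+i\chi)^{-2}=\int_c^\infty\frac{dv}{D}.
$$

This is an integral form of the extremal case of the generating function in Refs. [11,12]. Define

$$
P_\pm=\big\langle(R+c'\pm i\chi)^{-2},\,\mathcal K(R+c+i\chi)^{-2}\big\rangle .
$$

Rescaling $R$ by $c'\pm i\chi$ makes the $\chi$ integrand a total derivative, and

$$
\int\frac{dR\,d\chi}{(R+c'\pm i\chi)^2D}=\frac{2}{h(c'\mp v)}\,{\rm Im}\frac{\log x}{x-1},\qquad x=\frac{(v-i)(c'\pm i)}h .
$$

Changing variables from $v$ to $x$ gives $(h'\mp h)P_\pm=2\,{\rm Im}\,\mathcal I$, where

$$
\mathcal I=\int_{x_0}^\infty\left(\frac1{x-1}-\frac1{x-x_1}\right)\log x\,dx,\qquad x_0=\frac{c'\pm i}{c+i},\qquad x_1=\pm\frac{h'}h .
$$

For the upper sign we may take $c>c'$, by symmetry. Differentiating,

$$
d\mathcal I=-\log x_0\;d\log\frac{x_0-1}{x_0-x_1}-\log\frac{x_0}{x_0-x_1}\;d\log x_1 .
$$

With $\Lambda=\log(h'/h)$, its imaginary part yields

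$$
P_+=\frac{(\gamma+\gamma')\Lambda}{h'-h},
\tag{B4}
$$

$$
d[(h+h')P_-]=d[(\gamma-\gamma')\Lambda]-\Lambda\,d\arctan\frac{c'-c}2+(\gamma+\gamma')\,d\log\frac{4+(c'-c)^2}{(c+c')^2}.
\tag{B5}
$$

The constant in Eq. (B4) is fixed by finiteness at $c=c'$. On that diagonal, Eq. (B5) and decay at infinity give $2hP_-=4\int_c^\infty{\rm arccot}\,t\;dt/t$. At $c=1$ this equals $4\mathsf G$.

Put $h=2(1+\xi)$ and $h'=2(1+\xi')$. Omitting terms divisible by $\xi^3$ or $\xi'^3$, Eq. (B5) gives

$$
(h+h')P_-=4\mathsf G-\tfrac\pi2(\xi+\xi')+\tfrac{\pi+1}2(\xi^2+\xi'^2)-\tfrac\pi8\xi\xi'(\xi+\xi')+\left(\tfrac12+\tfrac\pi8\right)\xi^2\xi'^2 .
$$

Since $\mathsf g=\tfrac13\partial_h^2(R+c+i\chi)^{-2}$ at $h=2$, the required pairings are $1/36$ of the $\xi^2\xi'^2$ coefficients of $P_\pm$. Thus

$$
144\langle\mathsf g,\mathcal K\mathsf g\rangle=\tfrac\pi5+\tfrac76,\qquad 144\langle\bar{\mathsf g},\mathcal K\mathsf g\rangle=\tfrac{3\mathsf G}2+\tfrac{7\pi}8+\tfrac34 .
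$$

Combining these with Eqs. (B2) and (B3),

$$
144\langle\mathcal Q,\mathcal K\mathcal Q\rangle=\tfrac\pi5-\tfrac3{140},\qquad 144\langle\bar{\mathcal Q},\mathcal K\mathcal Q\rangle=1+\tfrac{3\mathsf G}2 .
$$

Equation (B1) now gives Eq. (2).

## Appendix C: The Mixed Solution at First Order in Spin

### 1. Reduced equations

In this appendix $M=1$, $\zeta=\zeta_{\rm GB}$, and $r$ is the areal radius. To first order in $J$,

$$
ds^2=-\mathcal N^2B\,dt^2+\frac{dr^2}B+r^2\left[d\theta^2+\sin^2\theta\,(d\phi-\omega\,dt)^2\right],\qquad \vartheta=\Theta(r)\cos\theta .
$$

The static sGB solution [4] has $\varphi=\alpha_{\rm GB}(2r^{-1}+2r^{-2}+\frac83r^{-3})$, $B=1-2/r+\zeta B_1$ and $\mathcal N=1+\zeta\mathcal N_1$, where

$$
\begin{aligned}
B_1&=r^{-2}+r^{-3}+\tfrac{52}3r^{-4}+2r^{-5}+\tfrac{16}5r^{-6}-\tfrac{368}3r^{-7},\\
\mathcal N_1&=-\tfrac12r^{-2}-\tfrac43r^{-3}-7r^{-4}-\tfrac{64}5r^{-5}-24r^{-6}.
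\end{aligned}
$$

Its horizon is at $r_h=2-\frac{49}{40}\zeta$, and $\kappa_s=\frac14+\frac{73}{480}\zeta$.

The sGB term multiplies the usual frame-dragging Lagrangian by [23]

$$
\mathcal H=1-4\alpha_{\rm GB}B\varphi'/r=1+\zeta(8r^{-3}-64r^{-6}).
$$

The Pontryagin density depends only on the Weyl tensor. To first order in $\omega$ it is $\pm96\,{\rm Re}\Psi_2\,{\rm Im}\Psi_2$. The imaginary part is half the curvature of the normal bundle of the coordinate spheres, namely $\pm\omega'\cos\theta/(2\mathcal N)$. The real part is $-\Psi$, where

$$
6\Psi=-\tfrac12B''+\frac{B'}r+\frac{1-B}{r^2}-\frac1{\mathcal N}\left(\tfrac32B'\mathcal N'+B\mathcal N''-\frac{B\mathcal N'}r\right).
$$

The overall sign can be absorbed into $\Theta$. The reduced Lagrangian is then proportional to

$$
\frac{r^4\mathcal H}{\mathcal N}\omega'^2-\frac{\mathcal N}2\left(r^2B\Theta'^2+2\Theta^2\right)+48\alpha_{\rm CS}r^2\Psi\,\Theta\,\omega' .
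$$

Set $\Theta=-\frac12\alpha_{\rm CS}J\tau$ and $f=\mathcal N\Psi/(r^2\mathcal H)$. To the required order in $\alpha_{\rm CS}$, its equations are

$$
-(\mathcal Nr^2B\tau')'+2\mathcal N\tau=576f,\qquad \omega'=-\frac{6J\mathcal N}{r^4\mathcal H}+12\zeta_{\rm CS}Jf\tau .
\tag{C1}
$$

The background gives $f=r^{-5}(1+\zeta f_1)$, with

$$
f_1=-\tfrac13r^{-1}-\tfrac23r^{-2}-\tfrac{100}3r^{-3}-\tfrac{28}3r^{-4}-\tfrac{256}{15}r^{-5}+320r^{-6}.
$$

### 2. Solution

Write $\tau=\tau_0+\zeta\tau_1$. The regular leading solution is $\tau_0=5r^{-2}+10r^{-3}+18r^{-4}$, and

$$
-[r(r-2)\tau_1']'+2\tau_1=576r^{-5}f_1+\left[\left(r^2B_1+r(r-2)\mathcal N_1\right)\tau_0'\right]'-2\mathcal N_1\tau_0 .
$$

Write the right side as $\sum_i\rho_ir^{-i}$ and put $\tau_1=\sum_ic_ir^{-i}$. Then

$$
2(i-1)^2c_{i-1}-(i-2)(i+1)c_i=\rho_i ,
$$

which is solved downward from $c_{11}=0$. Define $d_i$ by $\tau_1+f_1\tau_0=\sum_id_ir^{-i}$.

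| $i$ | $\rho_i$ | $c_i$ | $d_i$ |
|---|---|---|---|
| 2 | 0 | 17173/5040 | 17173/5040 |
| 3 | 0 | 17173/2520 | 12973/2520 |
| 4 | 20 | 14373/1400 | 15119/4200 |
| 5 | 110 | 19121/1575 | −263329/1575 |
| 6 | 2558/3 | −3869/441 | −176741/441 |
| 7 | 2752 | −4145/49 | −126899/147 |
| 8 | −10892 | 1301/27 | 35357/27 |
| 9 | −22240/3 | 26192/135 | 83344/27 |
| 10 | −26016 | 3264/5 | 32064/5 |
| 11 | 130560 | 0 | 0 |

The part of $\omega$ proportional to $\zeta_{\rm CS}$ is $J\zeta_{\rm CS}\,\varpi(r)$, where

$$
\varpi=-12\int_r^\infty r'^{-5}\Big(\tau_0+\zeta\sum_id_i\,r'^{-i}\Big)dr'.
\tag{C2}
$$

Evaluating this at $r_h$ gives $-709/1792$ at order $\zeta^0$. At order $\zeta$ it gives

$$
-12\left[\sum_{i=2}^{10}\frac{d_i}{(i+4)\,2^{i+4}}+\frac{49}{40}\cdot\frac{29}{256}\right]=-\frac{4941707}{3294720},
$$

which is Eq. (14).

### 3. Photon ring

Let $\mathsf w=\mathcal N^2B/r^2$. The static ring solves $\mathsf w'=0$, so $r_c=3-\frac{961}{810}\zeta$. Expanding Eq. (16) to first order in $\omega$ gives the shifts

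$$
\Delta\Omega_c=\omega,\qquad \Delta\lambda=K(\omega''-Q\omega'),
$$

evaluated at $r_c$, with

$$
K=-\frac{\mathcal NB}{\sqrt{-2\mathsf w''}},\qquad Q=\frac2r+\frac{B'}B+\frac{\mathsf w'''}{\mathsf w''}.
$$

All the coefficients are rational. In decimal form, and including the displacement of $r_c$,

$$
\begin{aligned}
K&=-\tfrac32(1-0.340558\,\zeta),&Q&=-\tfrac43+0.113305\,\zeta,\\
\varpi'&=0.056699+0.145525\,\zeta,&\varpi''&=-0.145710-0.396533\,\zeta .
\end{aligned}
$$

The order-$\zeta$ term of $\varpi(r_c)$ is $0.005180-0.067268=-0.06209$. That of $K(\varpi''-Q\varpi')$ is $0.27757$. These are the coefficients in Eq. (17).
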